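\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Quasi-invariance by coupling]{A coupling proof of quasi-invariance for infinite-dimensional Kolmogorov diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quasi-invariance theorems of Baudoin, Gordina and Melcher for standard and generalized Kolmogorov diffusions over an abstract Wiener space. We first establish an energy estimate for an ordinary differential equation in the plane. Applied to one coordinate after another, it produces an adapted shift of the Brownian path that cancels a change of the initial state, and Girsanov's theorem completes the proof. The resulting $L^q$ bounds on the Radon-Nikodym derivative improve the original ones for $q<3$. They also correct the generalized case for $q>3$, where the original bounds are false as stated.
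\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An infinite-dimensional space carries no Lebesgue measure, so the regularity of a diffusion there has to be expressed without reference to a smooth density. One substitute is quasi-invariance: the null sets of the law at time $t$ should not change when the starting point moves in suitable directions. The property is most delicate when the noise drives only part of the system.

The basic example of such a system is a real Brownian motion together with its time integral, which goes back to Kolmogorov \cite{Kolmogorov} and served as a model for H\"ormander's theory \cite{Hormander}. Baudoin, Gordina and Melcher \cite{BGM} studied an infinite-dimensional and nonlinear version. Let $B$ be Brownian motion on an abstract Wiener space $(W,H,\mu)$, let $F$ be a continuous map from $W$ to $\R^r$ or to $W$, and put
\begin{equation}\label{e.Y}
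Y_t^{h,k}=\left(h+B_t,\ k+\int_0^tF(h+B_s)\,ds\right),\qquad \nu_t^{h,k}=\operatorname{Law}(Y_t^{h,k}).
\end{equation}
Their main results \cite[Theorems 3.3, 3.8 and 3.15]{BGM} give the equivalence of $\nu_t^{h,k}$ and $\nu_t:=\nu_t^{0,0}$, with explicit $L^q$ bounds on the density, under two-sided bounds on the derivatives of $F$. The argument passes through a $\Gamma_2$ inequality, a reverse log Sobolev inequality, Wang's Harnack inequality, tensorization and an integrated Harnack inequality. It then reaches infinite dimensions by approximation and duality.

Here we obtain all three theorems from one construction that uses none of these steps. We find an adapted $H$-valued path $U$ such that
\begin{equation}\label{e.goal}
U_0=h,\qquad U_t=0,\qquad k+\int_0^tF(B_s+U_s)\,ds=\int_0^tF(B_s)\,ds,
\end{equation}
and such that $\int_0^t\|\dot U_s\|_H^2\,ds$ is at most an explicit constant $\D$. Girsanov's theorem then gives equivalence of the measures and the bound $\exp(\frac{q-1}{2}\D)$. Each coordinate of $U$ is given by a linear feedback law, and its energy is controlled by differentiating one quadratic form.

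One constant in \cite{BGM} has to be changed. The bounds in Theorems 3.8 and 3.15 there have the form $\exp(\frac{q+1}{4}\D_1)$ with $\D_1\geqslant\D$. Our bound implies them for $q\leqslant3$. For $q>3$ they fail already for linear $F$, because they are computed for the generator $\Delta$ in place of $\frac12\Delta$. In that normalization we recover them for every $q$; see Remark \ref{r.compare}.

Several earlier works are close to ours. The approach through functional inequalities comes from \cite{DG,BGM13,Gordina} and is continued in \cite{BGHKM}. Coupling by change of measure, which we use instead, is due to Arnaudon, Thalmaier and Wang \cite{ATW}. Guillin and Wang \cite{GW} applied it to degenerate diffusions whose noiseless equation is linear. In that case a deterministic shift suffices, as it does for $F(w)=w$ in \cite[Remark 3.4]{BGM}. For a nonlinear noiseless equation, Wang and Zhang \cite{WZ} point out the difficulty of constructing a coupling, and prove gradient estimates by Malliavin calculus with a control that is in general not adapted. Nearest in method is the work of Altschuler, Chewi and Zhang \cite{ACZ} on the underdamped Langevin diffusion, which combines time-dependent feedback, a time-dependent norm and Girsanov's theorem; see also \cite{HN}. There too the noiseless equation is linear.

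The control-theoretic ingredients are classical. Our feedback is a multiple of the minimum-energy law for the double integrator \cite{BH}. The robustness of such laws under changes of gain and other perturbations is a familiar theme \cite{AM,KR}. The quadratic form is the one behind the distance in \cite[Theorem 2.8]{BGM}, and our differential inequality was found by dualizing the computation in \cite[Propositions 2.6 and 2.7]{BGM}. What we add is the observation that multiplying the feedback by the ratio of the two derivative bounds handles a nonlinear $F$ path by path, with no loss in the constant. No result of \cite{BGM} is used in the proofs.

Section \ref{s.finite} contains the estimate in the plane. In Section \ref{s.infinite}, Proposition \ref{p.coupling} constructs the shift and applies Girsanov's theorem. Theorem \ref{t.standard} deduces the standard case, and Theorem \ref{t.general} the generalized case for both finite- and infinite-dimensional targets. The closing remarks and examples compare the statements with those of \cite{BGM} and are not needed for the proofs.

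\section{An energy estimate in finite dimensions}\label{s.finite}

The time $t>0$ is fixed throughout. For $\tau>0$ and $x,y\in\R$, let
\begin{equation}\label{e.D}
D_\tau(x,y):=\frac{x^2}{\tau}+\frac{12}{\tau^3}\left(y+\frac{\tau x}{2}\right)^2
=\frac{4x^2}{\tau}+\frac{12xy}{\tau^2}+\frac{12y^2}{\tau^3}.
\end{equation}
We want to steer the equation $\dot v=f(s,u)$ to the origin at time $t$ by choosing $\dot u$, without knowing the future values of $f$.

\begin{proposition}[Energy estimate]\label{p.energy}
Let $\kappa\geqslant1$, and let $f:[0,t]\times\R\to\R$ be continuous, with
\begin{equation}\label{e.slope}
f(s,0)=0,\qquad 1\leqslant\frac{f(s,x)-f(s,x')}{x-x'}\leqslant\kappa\quad\text{for }x\neq x'.
\end{equation}
Write $\tau=t-s$. For any $a,b\in\R$, the system
\begin{equation}\label{e.ode}
\dot u=-\kappa\left(\frac{4u}{\tau}+\frac{6v}{\tau^2}\right),\qquad \dot v=f(s,u),\qquad (u(0),v(0))=(a,b)
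\end{equation}
has a unique solution on $[0,t)$. It extends continuously to $[0,t]$, and
\begin{equation}\label{e.energy}
u(t)=0,\qquad \int_0^tf(s,u(s))\,ds=-b,\qquad \int_0^t\dot u(s)^2\,ds\leqslant\kappa D_t(a,b).
\end{equation}
If $f$ is random and $f(\cdot,x)$ is adapted to a filtration for each $x$, then $u$ and $\dot u$ are adapted.
\end{proposition}

\begin{proof}
For $T<t$ the vector field is globally Lipschitz in $(u,v)$, uniformly on $[0,T]$. Picard iteration therefore gives existence, uniqueness and adaptedness. Set
\[
p=\frac{4u}{\tau}+\frac{6v}{\tau^2},\qquad \rho=\frac{2u}{\tau}+\frac{6v}{\tau^2}.
\]
By \eqref{e.D}, at the point $(u,v)$ we have
\[
\partial_xD_\tau=2p,\qquad u\,\partial_yD_\tau=p^2-\rho^2,\qquad -\partial_\tau D_\tau=\rho^2 .
\]
Also $\dot u=-\kappa p$, and \eqref{e.slope} gives $\dot v=\lambda u$ for some $\lambda=\lambda(s)\in[1,\kappa]$. Hence
\[
\frac{d}{ds}D_{t-s}(u,v)=-2\kappa p^2+\lambda p^2+(1-\lambda)\rho^2\leqslant-\kappa p^2=-\frac{\dot u^2}{\kappa}.
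\]
Integrating gives the energy bound, and also $D_\tau(u,v)\leqslant D_t(a,b)$. By the first expression in \eqref{e.D}, the latter forces $u\to0$ and $v\to0$ as $s\uparrow t$. Since $v(t)-b=\int_0^tf(s,u(s))\,ds$, this proves \eqref{e.energy}.
\end{proof}

\section{Results in infinite dimensions}\label{s.infinite}

Let $(W,H,\mu)$ be an abstract Wiener space, so that the Hilbert space $H$ is continuously and densely embedded in the separable Banach space $W$. We write $H_*$ for the set of $e\in H$ for which $\langle\cdot,e\rangle=\langle\cdot,e\rangle_H$ extends continuously to $W$, and use the same symbol for the extension. An orthogonal projection onto a finite-dimensional subspace of $H_*$ then also extends continuously to $W$. Let $B$ be Brownian motion on $W$, with continuous paths, $B_0=0$ and $\operatorname{Law}(B_1)=\mu$, equipped with its usual filtration.

We use two classical facts. First, $\operatorname{Law}(B_t)$ has full support in $W$ and is quasi-invariant under translations by $H$ \cite[Theorems 2.4.5 and 3.6.1]{Bogachev}. The second is Girsanov's theorem. Let $\theta$ be a progressively measurable $H$-valued process with $\int_0^t\|\theta_s\|_H^2\,ds$ bounded by a constant. Then
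\[
R(\theta):=\exp\left(-\int_0^t\langle\theta_s,dB_s\rangle-\frac12\int_0^t\|\theta_s\|_H^2\,ds\right)
\]
has mean one, and under $R(\theta)\,d\mathbb P$ the process $B_s+\int_0^s\theta$, $s\leqslant t$, is a Brownian motion on $W$. This is \cite[Theorem 10.14 and Proposition 10.17]{DZ} for the cylindrical process $\langle B,\cdot\rangle$, which determines the law of $B$.

\subsection{Coupling one coordinate at a time}

Let $V$ be a separable Banach space and let $F:W\to V$ be continuous. For $(h,k)\in H\times V$ define $\nu_t^{h,k}$ by \eqref{e.Y}, and write $Y_t=Y_t^{0,0}$.

\begin{assumption}\label{A}
There are an orthonormal basis $\{e_i\}_{i\geqslant1}$ of $H$, vectors $g_i\in V$ and numbers $\kappa_i\geqslant1$ such that, for all $i$, all $w\in W$ and all $x\in\R$,
\[
F(w+xe_i)-F(w)\in K_i(x):=\{\lambda xg_i:1\leqslant\lambda\leqslant\kappa_i\}.
\]
\end{assumption}

\begin{proposition}[Coupling]\label{p.coupling}
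Suppose that Assumption \ref{A} holds. Let $h=\sum_ia_ie_i\in H$, and let $k\in V$ be the limit of a subsequence of the partial sums of $\sum_ib_ig_i$, where $b_i\in\R$. If
\[
\D:=\sum_i\kappa_iD_t(a_i,b_i)<\infty,
\]
then $\nu_t^{h,k}$ and $\nu_t$ are mutually absolutely continuous, and for every $q\in(1,\infty)$,
\begin{equation}\label{e.bound}
\left\|\frac{d\nu_t^{h,k}}{d\nu_t}\right\|_{L^q(\nu_t)}\leqslant\exp\left(\frac{q-1}{2}\,\D\right).
\end{equation}
\end{proposition}

\begin{proof}
We define continuous adapted $H$-valued processes $U^i$ recursively, starting from $U^0=0$. Given $U^{i-1}$, define $f_i$ by
\[
F(B_s+U^{i-1}_s+xe_i)-F(B_s+U^{i-1}_s)=f_i(s,x)\,g_i,
\]
taking $f_i(s,x)=x$ if $g_i=0$. Then $f_i$ is continuous and adapted, and by Assumption \ref{A} it satisfies \eqref{e.slope} with $\kappa=\kappa_i$. Let $u_i$ be given by Proposition \ref{p.energy} with data $(f_i,\kappa_i,a_i,b_i)$, and put $U^i=U^{i-1}+u_ie_i$. Telescoping and using \eqref{e.energy}, we get
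\begin{equation}\label{e.tele}
\sum_{i\leqslant n}b_ig_i+\int_0^tF(B_s+U^n_s)\,ds=\int_0^tF(B_s)\,ds .
\end{equation}

Let $\theta=\sum_i\dot u_ie_i$ and $U_s=h+\int_0^s\theta$. By \eqref{e.energy}, $\int_0^t\|\theta_s\|_H^2\,ds\leqslant\D$. The coordinates of $U$ are the $u_i$, so $U_t=0$ and
\[
\sup_{s\leqslant t}\|U_s-U_s^n\|_H^2\leqslant t\sum_{i>n}\int_0^t\dot u_i^2\,ds\longrightarrow0.
\]
Since $F$ is continuous and $[0,t]$ is compact, $F(B+U^n)\to F(B+U)$ uniformly on $[0,t]$. Letting $n\to\infty$ in \eqref{e.tele} along the given subsequence yields \eqref{e.goal}. With $\tilde B=B+U-h$, this reads
\[
\left(h+\tilde B_t,\ k+\int_0^tF(h+\tilde B_s)\,ds\right)=Y_t .
\]

By Girsanov's theorem, $\tilde B$ is a Brownian motion under $R(\theta)\,d\mathbb P$. Thus $\nu_t^{h,k}(A)=\E[R(\theta)1_A(Y_t)]$ for every Borel set $A$. As $R(\theta)>0$, the measures $\nu_t^{h,k}$ and $\nu_t$ have the same null sets, and the density evaluated at $Y_t$ is $\E[R(\theta)\mid Y_t]$. By Jensen's inequality, its $q$th moment is at most
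\[
\E[R(\theta)^q]=\E\left[R(q\theta)\exp\left(\frac{q^2-q}{2}\int_0^t\|\theta_s\|_H^2\,ds\right)\right]\leqslant\exp\left(\frac{q^2-q}{2}\,\D\right).\qedhere
\]
\end{proof}

\subsection{The standard Kolmogorov diffusion}

Take $V=W$ and $F(w)=w$. Then $\nu_t^{h,k}$ is the translate of $\nu_t$ by $(h,k+th)$. The following is \cite[Theorem 3.3]{BGM}, with $q+1$ lowered to $q-1$.

\begin{theorem}\label{t.standard}
For all $h,k\in H$ the measures $\nu_t^{h,k}$ and $\nu_t$ are mutually absolutely continuous, and for every $q\in(1,\infty)$,
\begin{align*}
\left\|\frac{d\nu_t^{h,k}}{d\nu_t}\right\|_{L^q(\nu_t)}
&\leqslant\exp\left((q-1)\left(\frac{2\|h\|_H^2}{t}+\frac{6\langle h,k\rangle}{t^2}+\frac{6\|k\|_H^2}{t^3}\right)\right)\\
&\leqslant\exp\left(\frac{3(q-1)}{4-\sqrt{13}}\left(\frac{\|h\|_H^2}{t}+\frac{\|k\|_H^2}{t^3}\right)\right).
\end{align*}
\end{theorem}

\begin{proof}
Apply Proposition \ref{p.coupling} in any orthonormal basis, with $g_i=e_i$, $\kappa_i=1$ and $b_i=\langle k,e_i\rangle$. The second inequality holds because the largest eigenvalue of $\left(\begin{smallmatrix}2&3\\3&6\end{smallmatrix}\right)$ is $4+\sqrt{13}=3/(4-\sqrt{13})$.
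\end{proof}

\subsection{Generalized Kolmogorov diffusions}

We treat two targets together:
\begin{enumerate}
\item[(a)] $V=\R^r$, with its standard basis $\{\varepsilon_j\}_{j=1}^r$;
\item[(b)] $V=W$, with an orthonormal basis $\{\varepsilon_j\}_{j=1}^\infty\subset H_*$ of $H$.
\end{enumerate}
In both cases $F:W\to V$ is continuous and $F_j:=\langle F,\varepsilon_j\rangle$. We call $F_j$ $H$-differentiable if $F_j(w+\cdot)$ is Fr\'echet differentiable on $H$ for every $w$, and write $\nabla F_j(w)\in H$ for its gradient at $0$.

\begin{assumption}\label{B}
Each $F_j$ is $H$-differentiable. There are an orthonormal basis $\{e_i\}_{i\geqslant1}\subset H_*$ of $H$, non-empty disjoint sets $I_j\subset\mathbb N$ and constants $0<m_j\leqslant M_j$ such that, for all $w\in W$,
\[
m_j\leqslant\langle\nabla F_j(w),e_i\rangle\leqslant M_j\quad(i\in I_j),\qquad
\langle\nabla F_j(w),e_i\rangle=0\quad(i\notin I_j).
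\]
In case \textup{(b)} we also require that
\begin{equation}\label{e.approx}
\sum_{j\leqslant n}F_j(P_nB_t)\,\varepsilon_j\longrightarrow F(B_t)\quad\text{a.s.\ in }W
\end{equation}
for some finite rank orthogonal projections $P_n\uparrow I_H$ with $P_nH\subset H_*$, such that each $e_i$ belongs to $P_nH$ for large $n$.
\end{assumption}

Case (a) is \cite[Assumption 3.6]{BGM}. Case (b) follows from \cite[Assumption 3.13]{BGM}, where \eqref{e.approx} is imposed on an arbitrary sequence $P_n\uparrow I_H$. We need it for only one sequence, for instance the projections onto $\operatorname{span}(e_1,\dots,e_n)$. Example \ref{ex.proj} shows that this one sequence cannot be left unrelated to the $e_i$.

The number $n_j:=\#I_j$ is finite, because $n_jm_j^2\leqslant\|\nabla F_j(0)\|_H^2$. We write $I^c=\mathbb N\setminus\bigcup_jI_j$, and $\|h\|_J^2=\sum_{i\in J}\langle h,e_i\rangle^2$ for $J\subset\mathbb N$.

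\begin{lemma}\label{l.BA}
Assumption \ref{B} implies Assumption \ref{A}, with $(g_i,\kappa_i)=(m_j\varepsilon_j,M_j/m_j)$ for $i\in I_j$ and $(g_i,\kappa_i)=(0,1)$ for $i\in I^c$.
\end{lemma}

\begin{proof}
Fix $i$ and $x$. By the mean value theorem, replacing $w$ by $w+xe_i$ changes $F_j(w)$ by $\lambda xm_j$ with $\lambda\in[1,\kappa_i]$ if $i\in I_j$, and leaves it unchanged otherwise. This settles case (a).

In case (b) it shows that $G_n(w):=\sum_{j\leqslant n}F_j(P_nw)\varepsilon_j$ satisfies $G_n(w+xe_i)-G_n(w)\in K_i(x)$ for large $n$. By \eqref{e.approx} and the quasi-invariance of $\operatorname{Law}(B_t)$, this difference converges to $F(w+xe_i)-F(w)$ for almost every $w$. Since $K_i(x)$ is closed, $F$ is continuous and $\operatorname{Law}(B_t)$ has full support, $F(w+xe_i)-F(w)\in K_i(x)$ for every $w$.
\end{proof}

\begin{theorem}\label{t.general}
Suppose that Assumption \ref{B} holds. Let $h\in H$, and let $k\in\R^r$ in case \textup{(a)} or $k\in H$ in case \textup{(b)}. Put
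\[
S_j=\langle k,\varepsilon_j\rangle+\frac{m_jt}{2}\sum_{i\in I_j}\langle h,e_i\rangle
\]
and
\begin{equation}\label{e.cost}
\D=\sum_j\frac{M_j}{m_j}\left(\frac{\|h\|_{I_j}^2}{t}+\frac{12\,S_j^2}{n_jm_j^2t^3}\right)+\frac{\|h\|_{I^c}^2}{t}.
\end{equation}
If $\D<\infty$, which is automatic in case \textup{(a)}, then $\nu_t^{h,k}$ and $\nu_t$ are mutually absolutely continuous, and for every $q\in(1,\infty)$,
\[
\left\|\frac{d\nu_t^{h,k}}{d\nu_t}\right\|_{L^q(\nu_t)}\leqslant\exp\left(\frac{q-1}{2}\,\D\right).
\]
\end{theorem}

\begin{proof}
Take $g_i$ and $\kappa_i$ from Lemma \ref{l.BA}, let $a_i=\langle h,e_i\rangle$, and set
\[
b_i=-\frac{ta_i}{2}+\frac{S_j}{n_jm_j}\quad(i\in I_j),\qquad b_i=-\frac{ta_i}{2}\quad(i\in I^c).
\]
Then $\sum_{i\in I_j}b_ig_i=\langle k,\varepsilon_j\rangle\varepsilon_j$, and by \eqref{e.D} the sum $\sum_i\kappa_iD_t(a_i,b_i)$ equals \eqref{e.cost}. Relabel the basis so that $I_1,I_2,\dots$ are successive blocks of consecutive integers, with the indices of $I^c$ placed between or after them. The partial sums of $\sum_ib_ig_i$ then include the vectors $\sum_{j\leqslant n}\langle k,\varepsilon_j\rangle\varepsilon_j$. These converge to $k$ in case (b), and in case (a) the partial sums eventually equal $k$. Now apply Proposition \ref{p.coupling}.
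\end{proof}

\begin{remark}\label{r.compare}
Let $\D_1\geqslant\D$ be the expression \eqref{e.cost} with every $n_j$ replaced by $1$. In this notation, \cite[Theorems 3.8 and 3.15]{BGM} assume $\D_1<\infty$ and assert equivalence of the measures, with the bound $\exp(\frac{q+1}{4}\D_1)$. Theorem \ref{t.general} gives the equivalence in all these cases. It also gives that bound for $q\leqslant3$, since then $\frac{q-1}{2}\leqslant\frac{q+1}{4}$.

For $q>3$ that bound is false. Take $F(w)=\langle w,e_1\rangle$ in case \textup{(a)}, or $F(w)=w$ and $\varepsilon_j=e_j$ in case \textup{(b)}, with $m_j=M_j=1$. Let $h=e_1$ and $k=-\frac t2\varepsilon_1$, so that $\D=\D_1=1/t$. Under $(w,\xi)\mapsto\langle w,e_1\rangle$ the two measures become $N(1,t)$ and $N(0,t)$. The density of the first with respect to the second has $L^q$ norm $\exp(\frac{q-1}{2t})$. By Jensen's inequality the norm of $d\nu_t^{h,k}/d\nu_t$ is at least this large. So Theorem \ref{t.general} is an equality here, and the norm exceeds $\exp(\frac{q+1}{4t})$ when $q>3$.

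The discrepancy comes from the normalization: the computations of \cite[Section 2.2]{BGM} are those for the generator $\Delta+F\cdot\nabla_\xi$, that is, for the noise $\sqrt2B$. With this noise the construction of $U$ is the same, and Girsanov's theorem is applied to $\theta/\sqrt2$. The result is the bound $\exp(\frac{q-1}{4}\D)$, which implies the stated one for every $q>1$.
\end{remark}

\begin{example}
Suppose that $0<m\leqslant m_j\leqslant M_j\leqslant M$ for all $j$ in case \textup{(b)}. By the Cauchy-Schwarz inequality,
\[
\frac{S_j^2}{n_jm_j^2}\leqslant\frac{2\langle k,\varepsilon_j\rangle^2}{m^2}+\frac{t^2}{2}\|h\|_{I_j}^2 .
\]
Hence quasi-invariance holds for all $h,k\in H$. In \cite[Example 3.16]{BGM} this conclusion requires in addition that $\sup_jn_j<\infty$.
\end{example}

\begin{example}\label{ex.proj}
Quasi-invariance can fail if \eqref{e.approx} is known only for one sequence $P_n$ unrelated to the $e_i$. Let $c_j=2^{-j^2}$, and let $W$ be the Hilbert space of pairs $(x,y)\in\R^{\mathbb N}\times\R$ with $\sum_jc_jx_j^2+y^2<\infty$. The map $x\mapsto(x,\sum_jx_j/j)$ is a Hilbert-Schmidt embedding of $H=\ell^2$ in $W$. Its range is dense because $\sum_j(j^2c_j)^{-1}=\infty$. Let $e_j=\varepsilon_j$ be the standard basis of $\ell^2$, let $\sigma$ exchange $2l-1$ and $2l$ for each $l$, and put
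\[
m_j=M_j=(c_{\sigma(j)}/c_j)^{1/2},\qquad F(x,y)=\big((m_jx_{\sigma(j)})_{j\geqslant1},\,0\big).
\]
Then $F$ is continuous and satisfies the derivative conditions with $I_j=\{\sigma(j)\}$.

Let $P_n$ project onto those $x\in\operatorname{span}(e_{\sigma(1)},\dots,e_{\sigma(n)})$ with $\sum_jm_jx_{\sigma(j)}/j=0$. Since $\sum_jm_j^2/j^2=\infty$, we have $P_n\uparrow I_H$. The left side of \eqref{e.approx} equals $F(P_nB_t)$, and it tends to $F(B_t)$ because $P_nB_t\to B_t$ a.s.\ \cite[Theorem 3.5.1]{Bogachev}. For $h=0$ and $k=e_1$ we have $\D_1<\infty$. However, the $y$-coordinate of the second component is $0$ under $\nu_t$ and $1$ under $\nu_t^{h,k}$, so the two measures are singular.
\end{example}

\end{document}
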